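# A Near-Perfect Mean-Field Hong-Ou-Mandel Effect With Bright Solitons of Random Relative Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two bright solitons that collide at a narrow barrier can leave almost entirely on one side if their phase, speed or amplitude mismatch is suitably tuned. The Hong-Ou-Mandel effect for photons needs no such tuning. We prove that the attractive Gross-Pitaevskii equation does not need it either. For every $\varepsilon>0$ we construct a static, symmetric, repulsive barrier that sends a fraction at least $1-\varepsilon$ of the mass of two fast solitons through a single port, for all relative phases outside a set of probability at most $\varepsilon$. The phase-averaged visibility, which is limited to $1/2$ for linear classical waves, thus comes arbitrarily close to the quantum value $1$. More generally, the output imbalance can approximate any admissible continuous odd function of the sine of the relative phase. The result allows slightly unequal speeds and amplitudes, and it holds up to times exponentially long in the speed.

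## I. Introduction

In the Hong-Ou-Mandel (HOM) effect, two indistinguishable bosons enter a balanced beam splitter from opposite sides and leave together. It was first seen with photons [1] and later with atoms [2]. Each port receives the pair half of the time, and no phase relation between the inputs is required. Linear classical waves with a uniformly random relative phase reach a visibility of at most $1/2$ [3]. Classical imitations that exceed this value have used preselected phases [4] or threshold detectors [5].

Bright matter-wave solitons provide a nonlinear classical version of the experiment. Holmer, Marzuola and Zworski [6] proved that a single soliton of large speed $v$ splits at a $\delta$ barrier like a linear wave, up to times of order $\log v$. For two fast solitons, Helm, Billam and Gardiner [7] derived a sinusoidal dependence of the output on the relative phase. Simulations at stronger nonlinearity show skewed or sawtooth-like fringes [7–9]. Recombination at a barrier has been observed [10], and narrower barriers have been proposed to approach the sinusoidal limit [11].

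The closest work is that of Sun, Kevrekidis and Krüger [12], who proposed this collision as a mean-field HOM analogue. They found numerically that a speed mismatch of one or two percent sends about $99\%$ of the mass to one side of a Gaussian barrier. The asymmetry decreases away from that optimum, and the optimum moves with the initial phase. For fast solitons they explained it heuristically by an accumulated phase difference of $\pi/2$. Few-boson and dark-soliton versions followed [13, 14]. The dependence on phase matters in practice, since the relative phase of two solitons can vary randomly between runs [15].

Here we keep the equation, initial data and observables of [12] and change the shape of the barrier. We prove that the near-perfect output can then be obtained for all but an arbitrarily small fraction of phases. We know of no earlier result of this kind, numerical or analytical.

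Several ingredients come from fiber optics:

- switching by self-phase modulation and offset filtering [16];
- the uniform frequency shift of a sawtooth pulse [17];
- dispersion compensation by gratings in transmission [18];
- grating design by inverse scattering [19].

We also use coupled-mode theory (see [20] for a rigorous treatment in optics) and a localized momentum estimate in the spirit of [21].

Section II introduces the model and the class of barriers. Section III states, discusses and proves the result. Section IV gives conclusions and open problems.

## II. Theoretical Setup

We consider the Gross-Pitaevskii (GP) equation

$$i\psi_t=-\tfrac12\psi_{xx}+V(x)\psi-|\psi|^2\psi \tag{1}$$

with an even barrier $V\ge0$ in $C_c^\infty(\mathbb R)$, and the data

$$\psi(x,0)=k_1\operatorname{sech}[k_1(x+x_1)]e^{iv_1x}+k_2\operatorname{sech}[k_2(x-x_2)]e^{-i(v_2x+\Delta)} . \tag{2}$$

As in [12], we require $x_1/v_1=x_2/v_2=t_c$. We write $\|\cdot\|$ for the $L^2$ norm and $M=\|\psi\|^2$ for the mass. The mass fractions on the two sides are

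$$E_\pm(t)=\frac1M\int_{\pm x>0}|\psi(x,t)|^2dx . \tag{3}$$

Freely moving solitons would reach the origin with relative phase

$$\Theta=\Delta+\tfrac12\left(k_1^2-k_2^2+v_2^2-v_1^2\right)t_c . \tag{4}$$

For identical solitons, the HOM visibility is

$$\mathcal V=1-4\langle E_+E_-\rangle=\langle(E_+-E_-)^2\rangle ,$$

where the average is over uniformly distributed $\Delta$.

Reflection symmetry gives $E_+(-\Delta)=E_-(\Delta)$. The imbalance $E_+-E_-$ is therefore odd in $\Delta$ and vanishes at $\Delta=0,\pi$. It is also continuous, so $\mathcal V<1$ at every finite time. For a linear evolution, the imbalance is a first-order trigonometric polynomial in $\Delta$, apart from the exponentially small initial overlap. It is then a multiple of $\sin\Delta$, and $\mathcal V\le1/2$.

We use the following standard facts [22]. For data in the Schwartz class $\mathcal S$, Eq. (1) has a global smooth solution that conserves mass and energy. The flow $\mathcal N_t$ of (1) with $V=0$ is Lipschitz on bounded subsets of $L^2$ and bounded on bounded subsets of $\mathcal S$, locally uniformly in $t$. We denote the free linear flow by $P_t$. Its Fourier multiplier is $e^{-it\xi^2/2}$.

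**Gratings.** Our barriers are arrays of Bragg gratings. A grating with profile $\kappa\in\mathcal S$ scatters waves of wavenumber $v+\xi$ according to the self-adjoint Zakharov-Shabat system

$$p'=i\xi p-i\kappa q,\qquad q'=-i\xi q+i\bar\kappa p . \tag{5}$$

Its scattering theory is classical [23]. The scattering matrix is unitary, and the transmission coefficient $T$ is the same from both sides. The map from $\kappa$ to the left reflection coefficient $R$ is a bijection of $\mathcal S$ onto $\{R\in\mathcal S:\sup|R|<1\}$. Moreover,

$$T(\xi)=\exp\left(\frac1{2\pi i}\int\frac{\log(1-|R(\zeta)|^2)}{\zeta-\xi-i0}\,d\zeta\right). \tag{6}$$

Given a real $\beta\in C_c^\infty$, define $T$ by (6) with $1-|R|^2=(1+\beta^2)^{-1}$, and put $R=i\beta T$. We call the corresponding $\kappa$ the *grating with ratio $\beta$*. By unitarity, its two reflection coefficients coincide. Injectivity then gives $\kappa(-z)=\overline{\kappa(z)}$, and we call a profile with this property *symmetric*.

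For a compactly supported symmetric $\kappa$, choose an even $\chi\in C_c^\infty$ with $\chi\ge2|\kappa|$ and $\int\chi\in4\pi\mathbb Z$. Put $\vartheta(z)=\int_0^z\chi$ and $\tilde\kappa=\kappa e^{-2i\vartheta}$. The potential

$$G_\kappa(z)=v\left[\chi(z)+2\operatorname{Re}\big(\tilde\kappa(z)e^{2ivz}\big)\right]$$

is even and nonnegative. The barriers we use are

$$V_v(x)=\sum_{|j|\le J}G_{\kappa_j}(x-X_j),\qquad X_j=jhv,\qquad \kappa_{-j}=\kappa_j, \tag{7}$$

where $h$, $J$ and the $\kappa_j$ do not depend on $v$.

**The network.** We will show that, for large $v$, Eq. (1) reduces to the following discrete dynamics. At each step, site $j$ receives envelopes $u_j^{\to}$ and $u_j^{\leftarrow}$. It emits

$$T_ju_j^{\to}+R_ju_j^{\leftarrow}\ \text{ to the right},\qquad R_ju_j^{\to}+T_ju_j^{\leftarrow}\ \text{ to the left}. \tag{8}$$

Here $T_j$ and $R_j$ act as Fourier multipliers in a variable $y$ that increases in the direction of motion. Each emitted envelope is evolved by $\mathcal N_h$ and reaches the neighboring site at the next step.

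Two inputs arrive from outside at the sites $-J$ and $J$ at step $0$. We write $M_+$ and $M_-$ for the total masses that leave the array to the right and to the left during steps $0,\dots,l_*$.

## III. Analytical Results and Discussion

### A. Main result

**Theorem.** *Let $F:[-1,1]\to[-1,1]$ be continuous and odd, and let $\varepsilon>0$. There are barriers $V_v$ of the form (7) and constants $\delta,t_{\rm in},t_{\rm out}>0$ with the following property. Fix $t_c\ge t_{\rm in}$. For all sufficiently large $v$, all $\Delta$, and all amplitudes and speeds with $|k_j-1|\le\delta$ and $|v_j-v|\le\delta$, the solution of (1)–(2) satisfies*

$$|E_+(t)-E_-(t)-F(\sin\Theta)|\le\varepsilon\qquad\text{for }\ t_c+t_{\rm out}\le t\le e^{v}. \tag{9}$$

**Corollary.** *For every $\varepsilon\in(0,1)$, the barrier can be chosen so that, in the same range of parameters and times,*

$$E_+\ge1-\varepsilon\ \text{ if }\ \sin\Theta\ge\varepsilon,\qquad E_-\ge1-\varepsilon\ \text{ if }\ \sin\Theta\le-\varepsilon .$$

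*For identical solitons, $\mathcal V\ge1-3\varepsilon$. The supremum of $\mathcal V$ over speeds and symmetric repulsive barriers is therefore $1$.*

*Proof.* Take $F(s)=\operatorname{sgn}s$ for $|s|\ge\varepsilon$, and linear in between. The phases with $|\sin\Delta|<\varepsilon$ have probability $\frac2\pi\arcsin\varepsilon\le\varepsilon$. Hence $\mathcal V\ge(1-\varepsilon)^3$. ∎

With a random phase, nearly all of the mass thus leaves on one side, and the two sides are equally likely. These are the port statistics of the state $(|2,0\rangle+|0,2\rangle)/\sqrt2$. By the symmetry noted in Section II, some exceptional neighborhood of $\Delta=0,\pi$ is unavoidable.

Setting $\Delta=0$ gives the speed and amplitude mismatches studied in [12]. The heuristic optimum found there is $|\Theta|=\pi/2$. The Corollary replaces this tuning by the condition $|\sin\Theta|\ge\varepsilon$.

The barrier works as a cavity with a weak splitter at its center and a wavenumber-selective mirror at each end. The entering solitons are first stretched into long chirped pulses. The splitter then imprints a shallow sawtooth on their densities, with slopes proportional to $\sin\Theta$ on one side and $-\sin\Theta$ on the other. The nonlinearity turns these slopes into opposite wavenumber shifts, so one mirror transmits its pulse and the other reflects. The reflection adds a fine ripple, which the nonlinearity turns into a much larger shift. This lets the reflected pulse cross both the splitter and the far mirror.

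We first prove this in an idealized cavity. We then pass to an array of gratings, and finally to Eq. (1).

### B. The ideal cavity

Let $g=\operatorname{sech}$ and $\lambda=1/20$, and let $\alpha>0$ be small. An ideal arm of the cavity acts by the Kerr map

$$Ku=e^{i\tau|u|^2}u,\qquad \tau=\lambda/\alpha^2 .$$

The stretcher acts by $P_{1/\alpha}$. The central splitter and the mirrors are gratings with ratios $\beta_c$ and $\beta_m$. For the inputs $(g,e^{-i\Theta}g)$, the successive envelopes are

$$\begin{aligned}
U_1&=K\,T_mP_{1/\alpha}\,g,\\
U_2^+&=K\big[(T_c+e^{-i\Theta}R_c)U_1\big],\qquad U_2^-=K\big[(R_c+e^{-i\Theta}T_c)U_1\big],\\
U_3^\pm&=K\,R_mU_2^\pm,\qquad U_4^\pm=K\big[T_cU_3^\mp+R_cU_3^\pm\big].
\end{aligned} \tag{10}$$

The superscripts $+$ and $-$ label the right and left arms. The envelopes $T_mU_2^\pm$ and $T_mU_4^\pm$ leave the cavity.

**Proposition 1.** *For each $\eta\in(0,1/10)$ there are $\beta_c$, $\beta_m$ and $\alpha$ such that, for all $\Theta$,*

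$$\|T_mU_2^\pm\|^2+\|T_mU_4^\pm\|^2\ge2\big(1\pm F(\sin\Theta)\big)-C\eta ,$$

*where $C$ is an absolute constant.*

For the proof we rescale every envelope as $u(y)=\sqrt\alpha\,U(Y)$ with $Y=\alpha y$. This preserves norms and gives $KU=e^{i\lambda|U|^2/\alpha}U$.

Call an $\alpha$-dependent function *tempered* if it and each of its derivatives are bounded on $\mathbb R$ by some power of $1/\alpha$. Let $\Omega\subset\mathbb R$ be open. A tempered $U$ has *type $(\varrho,\xi)$ on $\Omega$* if

$$U=Ae^{i\phi/\alpha},\qquad \phi'=\xi,\qquad A=O(1),\qquad |A|^2=\varrho+O(\alpha).$$

Here $\varrho$ and $\phi$ are real, smooth and independent of $\alpha$, and the bounds hold for all derivatives, locally uniformly in $\Omega$. A tempered $U$ is *negligible on $\Omega$* if it is $O(\alpha^n)$ in the same sense for every $n$. Adding a negligible term does not change the type.

**Lemma.** *Let $m(\xi)=m_0+\int k(z)e^{-i\xi z}dz$, where $(1+|z|)^nk\in L^1$ for all $n$. Let $U$ have type $(\varrho,\xi)$ on $\Omega$. Then:*

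*(a) $KU$ has type $(\varrho,\xi+\lambda\varrho')$ on $\Omega$.*

*(b) $mU$ has type $(|m(\xi)|^2\varrho,\xi)$ on $\Omega$. It is negligible there if $m$ vanishes near $\xi(\Omega)$.*

*Both $K$ and $m$ also preserve negligibility on $\Omega$.*

*Proof.* For (a), the new phase is $\phi+\lambda\varrho$. The new amplitude is $Ae^{i\lambda(|A|^2-\varrho)/\alpha}$, which has bounded derivatives and the same modulus as $A$.

For (b), write

$$mU(Y)=m_0U(Y)+\int k(z)\,U(Y-\alpha z)\,dz .$$

Restrict $Y$ to a compact subset of $\Omega$, and take $c>0$ smaller than its distance from the complement of $\Omega$. Since $U$ is tempered, the range $|z|>c/\alpha$ contributes a negligible term. In the remaining range,

$$e^{-i\phi(Y)/\alpha}U(Y-\alpha z)=e^{-iz\xi(Y)}\;e^{i\alpha z^2S(Y,\alpha z)}A(Y-\alpha z),$$

where $S$ is a smooth real Taylor remainder.

Taylor-expand the last two factors in the explicit $\alpha$. The leading term is $A(Y)$, and the higher coefficients are polynomials in $z$. The remainder of order $n$, and each of its $Y$-derivatives, is bounded by $\alpha^n$ times a polynomial in $|z|$. Integration against $k$ gives the amplitude $m(\xi)A+O(\alpha)$. Each term of the expansion contains $m$ or one of its derivatives evaluated at $\xi(Y)$, which proves the second claim of (b).

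The formulas for $KU$ and $mU$, with the same splitting of the integral, show that both operations preserve temperedness and negligibility. ∎

The Lemma applies to $R=i\beta T$, which lies in $C_c^\infty$. It also applies to $T$. Indeed, the exponent in (6) is the Fourier transform of a Schwartz function restricted to a half-line, and the weighted $L^1$ spaces are convolution algebras.

*Proof of Proposition 1.* In the rescaled variable,

$$P_{1/\alpha}g=e^{iY^2/2\alpha}(2\pi i)^{-1/2}\int e^{-iYz+i\alpha z^2/2}g(z)\,dz .$$

This has type $(\rho,Y)$ on $\mathbb R$, where

$$\rho(Y)=\frac\pi2\operatorname{sech}^2\frac{\pi Y}2,\qquad \int\rho=2,\qquad |\rho'|<2,\qquad|\rho''|<8 .$$

Choose $B$ with $\int_{|Y|>B}\rho\le\eta$. Below, $O(\eta)$ always has an absolute constant.

*The mirrors.* Choose $\varphi\in C_c^\infty(\mathbb R)$ with $0\le\varphi\le1$ such that

$$|\varphi^2-\max(F,0)|\le\eta\ \text{ on }[-1,1],\qquad d=\operatorname{dist}(\operatorname{supp}\varphi,-\operatorname{supp}\varphi)>0 .$$

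To obtain it, extend $F$ to a continuous, odd, compactly supported function with values in $[-1,1]$, and mollify $\sqrt{\max(F-\eta/2,0)}$.

Take $L$ so large that $(B+2)/L<d/2$ and that $\varphi^2$ varies by at most $\eta$ over distances $(B+2)/L$. With $N$ to be chosen later, set

$$r(\xi)=\varphi(-\xi/L)^2\,(1-2\eta+\eta\sin N\xi),\qquad \beta_m=\sqrt{r/(1-r)} .$$

Then $\beta_m\in C_c^\infty$ and $|R_m|^2=r$. The support of $r$ does not depend on $N$, and $r=0$ for $|\xi|\le B+2$.

*The splitter.* Choose a real sawtooth $w\in C_c^\infty(-B,B)$ and an open set $\Omega\subset(-B,B)$ such that

$$|w|\le\eta\rho,\qquad \lambda w'=L\ \text{ on }\Omega,\qquad \int_{\mathbb R\setminus\Omega}\rho\le2\eta .$$

To construct them, divide $(-B,B)$ into sufficiently short cells. On a cell with center $Y_0$, take $L(Y-Y_0)/\lambda$ and cut it off smoothly very near the endpoints.

The map $\xi_1(Y)=Y+\lambda\rho'(Y)$ is a diffeomorphism of $\mathbb R$. We can therefore define $\beta_c\in C_c^\infty$, with $|\beta_c|<1$, by

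$$\frac{2\beta_c}{1+\beta_c^2}\big(\xi_1(Y)\big)=\frac{w(Y)}{\rho(Y)} .$$

*The first passage.* Put $s=\sin\Theta$. By the Lemma, $U_1$ has type $(\rho,\xi_1)$ on $\Omega$. The multipliers in the definition of $U_2^\pm$ have squared moduli $1\pm2s\beta_c/(1+\beta_c^2)$. Hence $U_2^\pm$ has type $(\rho_\pm,\xi_\pm)$ on $\Omega$, where

$$\rho_\pm=\rho\pm sw,\qquad \xi_\pm=Y+2\lambda\rho'\pm sL . \tag{11}$$

In particular, $|\xi_\pm\mp sL|\le B+1$ and $\xi_\pm'\ge1/5$ on $\Omega$.

By the choice of $L$, the function $r$ vanishes on at least one of the intervals $\pm sL+[-B-2,B+2]$. Exchanging the arms replaces $\Theta$ by $-\Theta$, and $F$ is odd. We may thus assume that $r$ vanishes on the interval centered at $+sL$.

Then $U_3^+$ is negligible on $\Omega$. Also $\varphi(-s)=0$, so $F(s)\ge-\eta$, and $r(\xi_-)=F(s)+O(\eta)$ on $\Omega$. Integrating over $\Omega$ gives, for small $\alpha$,

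$$\|T_mU_2^+\|^2\ge2-O(\eta),\qquad \|T_mU_2^-\|^2\ge2-2F(s)-O(\eta). \tag{12}$$

*The second passage.* On $\Omega$, the envelope $U_3^-$ has type $(\sigma,\xi_-+\lambda\sigma')$, where $\sigma=r(\xi_-)\rho_-$. Differentiation gives

$$\sigma'=\eta N\,\varphi(-\xi_-/L)^2\,\rho_-\,\xi_-'\cos(N\xi_-)+O(1),$$

with a remainder bounded independently of $N$ and $s$. Consider the open set

$$\Omega_s=\{Y\in\Omega:\ \varphi(-\xi_-/L)^2>\eta,\ \ |\cos N\xi_-|>\eta\}.$$

On it, $|\sigma'|\to\infty$ uniformly as $N\to\infty$. For large $N$, both $\xi_-+\lambda\sigma'$ and $\xi_-+2\lambda\sigma'$ therefore avoid the supports of $\beta_c$ and $\beta_m$. By the Lemma, $T_cU_3^-$, $U_4^+$ and $T_mU_4^+$ all have density $\sigma$ on $\Omega_s$.

It remains to bound $\int_{\Omega\setminus\Omega_s}\sigma$. Where the first condition defining $\Omega_s$ fails, $\sigma\le\eta\rho_-$. For the second condition, change variables by the diffeomorphism $Y\mapsto Y+2\lambda\rho'$. Periodic averaging shows that the $\rho$-measure of the set where it fails is at most $\frac4\pi\arcsin\eta+o(1)$ as $N\to\infty$, uniformly in $s$. Fixing $N$ large, we obtain, for small $\alpha$,

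$$\|T_mU_4^+\|^2\ge\int_\Omega\sigma-O(\eta)\ge2F(s)-O(\eta). \tag{13}$$

Finally, a single $\alpha$ works for all $\Theta$. At a further cost $O(\eta)$, we may integrate only over a fixed compact subset of $\Omega$, and in (13) only where the two inequalities defining $\Omega_s$ hold with $2\eta$ in place of $\eta$. The estimates of the Lemma are uniform in $\Theta$ on these sets. Equations (12) and (13) now give the claim. ∎

### C. Realization by gratings

**Proposition 2.** *For each $\eta\in(0,1/10)$ there are $h$, $J$, $l_*$, compactly supported symmetric profiles $\kappa_j=\kappa_{-j}$, and $\delta'>0$ with the following property. If the inputs of the network (8) are within $\delta'$ in $L^2$ of $(g,e^{-i\Theta}g)$, up to a common phase, then*

$$M_\pm\ge2\big(1\pm F(\sin\Theta)\big)-C\eta , \tag{14}$$

*where $C$ is an absolute constant.*

*Proof.* Fix the cavity of Proposition 1. We make three successive approximations. Each is uniform in $\Theta$ by compactness, and each is taken accurate enough to change the masses by at most $\eta$.

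*Step 1: Kerr arms.* Put $h=\tau/n$, $J=n+1$ and $l_*=4n+2$. Place the splitter at site $0$ and the mirrors at $\pm n$. At $\pm J$ place ideal elements with $R=0$ and $T=P_{1/\alpha}$. At all other sites place ideal elements with $R=0$ and $T=P_{-h}$. A passage through one arm is then the map $P_h(P_{-h}\mathcal N_h)^n$.

The iterates of $P_{-h}\mathcal N_h$ are the values at times $lh$ of the solution of

$$\dot u=i\,\Gamma_{t\bmod h}(u),\qquad \Gamma_\theta(u)=P_{-\theta}\big(|P_\theta u|^2P_\theta u\big).$$

The maps $\Gamma_\theta$ are uniformly Lipschitz on bounded subsets of $H^1$. As $\theta\to0$, they converge to $|u|^2u$ uniformly on compact subsets of $H^1$. By Gronwall's inequality, $u_n\to u$ in $H^1$ implies

$$P_h(P_{-h}\mathcal N_h)^nu_n\to Ku\quad\text{in }H^1 .$$

The flow $\mathcal N_h$ between the stretcher and the mirror tends to the identity, and all multipliers are bounded on $H^1$. The envelopes in the cavity therefore converge to those of (10). The two outputs on each side leave the array at steps $2n+2$ and $4n+2$. Fix $n$ large.

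*Step 2: dispersive elements.* Each ideal element has $T=e^{i\gamma\xi^2}$ with real $\gamma\ne0$. Replace it by the grating with ratio $\beta(\xi)=c\,\beta_0(\xi-Z)$. Here $\beta_0$ is a fixed bump supported in $[-1,1]$, and $Z$ is large with the sign of $\gamma$.

Put $\mu=\frac1{2\pi}\log(1+\beta^2)$, and choose $c$ so that $\int\mu(\zeta)\zeta^{-3}d\zeta=\gamma$. For $|\xi|<|Z|-1$ we have $R=0$. Expanding $(\zeta-\xi)^{-1}$ in (6) gives

$$T(\xi)=\exp i\big(a_Z+b_Z\xi+\gamma\xi^2+e_Z(\xi)\big),\qquad |e_Z(\xi)|\le\frac{|\gamma|\,|\xi|^3}{|Z|-1-|\xi|},$$

with real constants $a_Z$ and $b_Z$.

First insert only the factors $e^{i(a_Z+b_Z\xi)}$ into the ideal elements. They are phases and translations, so they commute with $\mathcal N_h$ and with all multipliers. At each step the two envelopes in the cavity receive the same factor. Hence the output masses, and the moduli of the Fourier transforms of all envelopes, are unchanged.

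The true scattering matrices are unitary, and their difference from these modified ones tends to zero locally uniformly in $\xi$. Applied to the envelopes just described, this difference tends to zero in $L^2$ by dominated convergence. Since $\mathcal N_h$ is Lipschitz, induction over the finitely many steps shows that $M_\pm$ converge as $|Z|\to\infty$. Fix $|Z|$ large.

*Step 3: truncation.* Multiply each profile by a wide even cutoff. This preserves symmetry. The profiles converge in $L^1$ as the cutoff widens, so Gronwall's inequality for (5) shows that the scattering matrices converge uniformly. Thus $M_\pm$ converge again.

The resulting network is Lipschitz in its inputs on bounded subsets of $L^2$, and it commutes with a common phase. This provides $\delta'$. ∎

### D. Reduction of the GP equation to the network

Let $V_v$ be the barrier (7) built from Proposition 2. Set

$$t_{\rm in}=Jh+1,\qquad t_l=t_c+(l-J)h,\qquad t_*=t_{l_*}+h/4,\qquad t_{\rm out}=t_*-t_c .$$

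From now on, constants in estimates involving $v$ may depend on the network and on $t_c$.

To an envelope $u$ at site $j$ and step $l$, moving in direction $\pm$, we attach the *pulse*

$$e^{ilv^2h/2}\,e^{\pm ivz-iv^2(t-t_l)/2}\,(\mathcal N_{t-t_l}u)\big(\pm z-v(t-t_l)\big),\qquad z=x-X_j . \tag{15}$$

It solves (1) with $V=0$. An emitted envelope $u$ and the envelope $\mathcal N_hu$ received at the next site define the same pulse.

The two free solitons in (2) are pulses arriving at the sites $\mp J$ at step $0$. With $\nu_j=v_j-v$, their envelopes are, up to constant phases,

$$k_j\operatorname{sech}[k_j(y+\nu_jJh)]\,e^{i\nu_jy}.$$

The phase of the first minus that of the second is

$$\Theta-\tfrac12Jh\,(k_1^2-k_2^2+\nu_2^2-\nu_1^2).$$

So there is $\delta>0$, independent of $v$ and $t_c$, such that (14) applies whenever $|k_j-1|\le\delta$ and $|\nu_j|\le\delta$.

On each interval between consecutive sites, and on each outer half-line, let $\Psi^{\rm out}$ be the sum of the pulses that the network assigns to it. We include the two incoming solitons and everything emitted up to step $l_*$.

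**Proposition 3.** *There is a function $\Psi$, equal to $\Psi^{\rm out}$ beyond a fixed distance from the sites, such that $\|\Psi_x\|=O(v)$ and $\|\psi-\Psi\|=O(1/v)$ uniformly on $[0,t_*]$.*

*Proof.* Let all $\chi_j$ be supported in $[-a,a]$. For each site $j$ and step $l$, let $(p,q)(\theta,z)$ solve

$$i(p_\theta+p_z)=\chi_jp+\tilde\kappa_jq,\qquad i(q_\theta-q_z)=\chi_jq+\overline{\tilde\kappa_j}\,p , \tag{16}$$

with incoming values $p=u_j^{\to}(z-\theta)$ for $z\le-a$ and $q=u_j^{\leftarrow}(-z-\theta)$ for $z\ge a$.

For a mode $e^{-i\xi\theta}$, the pair $(e^{i\vartheta}p,e^{-i\vartheta}q)$ solves (5), and $e^{i\vartheta}=1$ for $|z|\ge a$. Fourier superposition therefore yields a solution whose outgoing values are given by (8). The scattering solutions of (5) are smooth in $\xi$ with polynomially bounded derivatives. Hence $p$, $q$ and their derivatives decay rapidly in $\theta$, uniformly for bounded $z$.

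Near $X_j$ define

$$\Psi^{\rm in}=\sum_l e^{ilv^2h/2-iv^2(t-t_l)/2}\left[e^{ivz}p+e^{-ivz}q-\frac{e^{3ivz}\tilde\kappa_jp+e^{-3ivz}\overline{\tilde\kappa_j}\,q}{4v}\right],$$

where the $l$-th term is evaluated at $\theta=v(t-t_l)$. Let $\zeta(x)$ be a sum of translates of one smooth cutoff, equal to $1$ within distance $a$ of a site and to $0$ beyond distance $a+1$. Put

$$\Psi=\zeta\Psi^{\rm in}+(1-\zeta)\Psi^{\rm out}.$$

Direct differentiation gives $\|\Psi\|_\infty=O(1)$ and $\|\Psi_x\|+\|(\partial_x^2+v^2)\Psi\|=O(v)$. At $t=0$, the difference $\psi-\Psi$ is smaller than any power of $1/v$ in $H^1$.

*The residual.* Let $\mathcal E$ be the error made by inserting $\Psi$ in (1). Put

$$\Lambda(t)=\sum_l(1+v|t-t_l|)^{-2},\qquad\text{so that}\quad \int\Lambda\,dt=O(1/v).$$

There are three contributions to $\mathcal E$.

1. In the linear equation for $\Psi^{\rm in}$, the terms of order $v$ with carriers $e^{\pm ivz}$ cancel by (16). Those with carriers $e^{\pm3ivz}$ cancel against the correction of size $1/v$, on which the free operator acts to leading order as $(v^2-9v^2)/2=-4v^2$. The remaining linear terms, and all cubic terms on $\operatorname{supp}\zeta$, are $O(\Lambda)$.

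2. On $\operatorname{supp}\zeta'$, the function $\Psi^{\rm in}$ consists of the pulses (15) with $\mathcal N_{t-t_l}u$ replaced by $u$. The difference of these envelopes, and its $y$-derivative, is $O\big(|t-t_l|(1+|y|)^{-3}\big)$, where $|y|=v|t-t_l|+O(1)$. Pulses due to arrive after $t_*$ contribute less than any power of $1/v$. So $\Psi^{\rm in}-\Psi^{\rm out}=O(\Lambda/v)$, with $x$-derivative $O(\Lambda)$. The terms containing derivatives of $\zeta$ are thus $O(\Lambda)$.

3. Off $\operatorname{supp}\zeta$, only cubic cross terms between distinct pulses remain. Two pulses on the same interval either move in parallel at distance at least $vh$, or cross at relative speed $2v$. Their cross terms are $O(1/v)$ in $L^1_tL^2_x$.

Since $\operatorname{supp}\zeta$ has bounded measure, $\int_0^{t_*}\|\mathcal E\|\,dt=O(1/v)$.

*Stability.* Put $f=\psi-\Psi$, and consider an interval $[0,t']\subset[0,t_*]$ on which $\|f\|_\infty\le1$. The real potential drops out of the $L^2$ balance, so

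$$\frac d{dt}\|f\|\le C\|f\|+\|\mathcal E\| .$$

Hence $\|f\|=O(1/v)$ on this interval.

Next, $\phi=\partial_t(e^{iv^2t/2}\psi)$ solves the linearized equation, which gives $\frac d{dt}\|\phi\|\le\|\psi\|_\infty^2\|\phi\|$. Initially $\|\phi\|=O(v)$, so this bound persists on $[0,t']$. Since $\|V_v\|_\infty=O(v)$, Eq. (1) yields $\|(\partial_x^2+v^2)\psi\|=O(v)$.

Finally, $|k^2-v^2|\ge v\,\big||k|-v\big|$, and the Cauchy-Schwarz inequality in Fourier space gives

$$\|f\|_\infty^2\le C\|f\|\,\big\|(|k|-v)\hat f\big\|\le\frac Cv\,\|f\|\,\|(\partial_x^2+v^2)f\|=O(1/v).$$

For large $v$ this improves the assumption $\|f\|_\infty\le1$. By continuity, all the estimates hold up to $t_*$. ∎

### E. Persistence and proof of the Theorem

It remains to show that the mass which has left the barrier stays on its side.

The conserved energy $\int\big(\frac12|\psi_x|^2+V_v|\psi|^2-\frac12|\psi|^4\big)$ equals $\frac12v^2M+O(v)$. Since $V_v\ge0$ and $\int|\psi|^4\le M^{3/2}\|\psi_x\|$, we have at all times

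$$\|\psi_x\|^2\le v^2M+O(v). \tag{17}$$

Let $b=Jhv+a+1$ and $\ell=\sqrt v$. Fix a real $\omega\in C_c^\infty(0,1)$ with $\int\omega^2=1$. Define $\Phi(c)$ by $\Phi''=\ell^{-1}\omega(c/\ell)^2$ and $\Phi=0$ for $c\le0$. Then $0\le\Phi'\le1$ and $|\Phi-c\Phi'|\le\ell$, and $\Phi'=1$ for $c\ge\ell$. With $c=(x-b)/t$, set

$$I(t)=\int\Big[(\Phi-c\Phi')\,|\psi|^2+\Phi'\operatorname{Im}(\bar\psi\psi_x)\Big]dx .$$

The potential vanishes on the support of the integrand. The local conservation laws for mass and momentum give

$$I'(t)=\frac1{\ell t}\int W^2\Big(|D\psi|^2-\tfrac12|\psi|^4\Big)dx-\frac1{4t^3}\int\Phi''''\,|\psi|^2dx ,$$

where $W=\omega(c/\ell)$ and $D=\partial_x-ic$. Because $\big|\partial_x|\psi|\big|\le|D\psi|$, we have for $t\ge1$

$$\int W^2|\psi|^4\le M\|W\psi\|_\infty^2\le C\big(\|WD\psi\|+1\big).$$

It follows that $I'\ge-C/(\ell t)$. Therefore $I(t)\ge I(t_*)-C\sqrt v$ for $t_*\le t\le e^v$.

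At time $t_*$, the pulses that have left to the right are at distances of order $v$ from $b$ and from each other. They have total mass $M_+$ and carrier wavenumber $v$. By Proposition 3, (17) and one integration by parts, replacing $\psi$ by $\Psi$ changes the momentum term of $I(t_*)$ by $O(1)$. Hence $I(t_*)=vM_++O(\sqrt v)$. The same argument applies on the left.

Put $Q_\pm=(v^2M)^{-1}\int_{\pm x>0}|\psi_x|^2$. The Cauchy-Schwarz inequality for $I$, together with (17), gives

$$\sqrt{E_\pm Q_\pm}\ge\frac{M_\pm}M-O(v^{-1/2}),\qquad Q_++Q_-\le1+O(1/v)$$

throughout $t_*\le t\le e^v$. We may assume $\delta\le\eta$, so that $M=4+O(\eta)$ for large $v$. Then (14) yields

$$\sqrt{E_\pm Q_\pm}\ge\tfrac12\big(1\pm F(\sin\Theta)\big)-O(\eta).$$

Adding the two inequalities and using $E_++E_-=1$, we find $\sum_\pm\big(\sqrt{E_\pm}-\sqrt{Q_\pm}\big)^2=O(\eta)$. Consequently

$$E_\pm\ge\tfrac12\big(1\pm F(\sin\Theta)\big)-O(\sqrt\eta),$$

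with an absolute constant. Since $E_++E_-=1$, these two lower bounds imply (9) once $\eta$ is a sufficiently small multiple of $\varepsilon^2$. ∎

## IV. Conclusions and Future Challenges

We have proved that the near-perfect one-port output, found numerically in [12] for tuned asymmetries, can be obtained to any accuracy and for all but an arbitrarily small fraction of relative phases. A static, symmetric, repulsive potential and the attractive interaction of the condensate are sufficient. The supremum of the mean-field HOM visibility is thus $1$, twice the bound for linear waves. The output is a classical mixture of left and right events, so a visibility near $1$ behind an uncharacterized barrier does not by itself show quantum interference in an interacting gas.

The theorem is an existence result with clear limits. The barrier is a long engineered array, and we claim nothing about a single Gaussian. The speed and the number of gratings come from successive limits, and we have no useful bounds on them. The outgoing waves are chirped pulses, and we do not claim that they are solitons.

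Three questions remain open:

1. How simple can a barrier be while giving a visibility near $1$ at moderate speed?
2. Can both solitons be made to leave intact through the same port?
3. Does (9) hold for all later times, beyond $e^v$?
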